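\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mfd}{\mathit{Mfd}}
\newcommand{\Et}{n\mbox{-}\mathit{Mfd}^{\acute{e}t}}
\newcommand{\Emb}{\operatorname{Emb}(\R^n)}
\newcommand{\Gpd}{\mathbf{Gpd}_\infty}
\newcommand{\Psh}{\operatorname{Psh}_\infty}
\newcommand{\Sh}{\operatorname{Sh}_\infty}
\newcommand{\Bx}{\operatorname{Box}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{On the Homotopy Type of Higher \'Etale Stacks via Boxes}
\author{Claude}
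\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Carchedi computes the weak homotopy type of an $n$-dimensional
higher \'etale differentiable stack as a colimit over the discrete monoid of
self-embeddings of $\R^n$. We give a short proof which works directly from the
sheaf condition. Its one geometric input is that the lifts of open boxes along
a local diffeomorphism to $\R^n$ are closed under non-empty intersection. It
needs no comparison lemma, hypercovers, dimension theory, or existence theorem
for good covers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we give an elementary proof of Carchedi's formula \cite{Car16}
for the weak homotopy type of a higher \'etale differentiable stack. The formula
descends from Segal's theorem \cite{Segal} that the classifying space of
Haefliger's groupoid $\Gamma^n$ is weakly equivalent to that of the discrete
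monoid $\Emb$ of smooth self-embeddings of $\R^n$. Moerdijk \cite{Moe} found
such discrete models for \'etale groupoids, and Carchedi's theorem provides one
for every higher \'etale stack. We show that the stack itself is a colimit of
copies of $\R^n$ along embeddings, and obtain its homotopy type by contracting
each copy to a point.

\subsection{Higher \'Etale Stacks and the Monoid of Embeddings}

Write $\Et$ for the site of $n$-manifolds and local diffeomorphisms. An
$\infty$-sheaf $F$ on this site has a prolongation $j_!F$ to the site of all
manifolds and smooth maps. The $n$-dimensional higher \'etale differentiable
stacks are exactly these prolongations \cite[Theorem 5.3.9]{Car20}.

The proof in \cite{Car16} first shows that restriction to $\Emb$, with a
suitable topology, is an equivalence of $\infty$-topoi. This takes three steps,
carried out in Appendix C of that paper. Sheaves of sets are handled by a
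comparison lemma for functors that are not full. Both $\infty$-topoi are shown
to be hypercomplete, using good covers and Lurie's results on covering
dimension. The model structure on simplicial sheaves then carries the
equivalence from sets to $\infty$-groupoids. Carchedi also remarks that one may
compare hypersheaves instead, which still requires hypercompleteness of
$\Sh(\Et)$. More recently, Glass and Minichiello \cite{GM} have simplified the
proof of hypercompleteness for several sites of manifolds, using Lurie's lemma
on refining hypercovers. Clough \cite[Theorem 6.3.5]{Clough} has treated the
case of the Haefliger stack within the theory of fractured $\infty$-topoi.

\subsection{Bases Closed Under Intersection}

It is well known that hypercompleteness is unnecessary when one restricts
sheaves to a basis closed under intersections; see \cite[Lemma C.3]{Hoy} and
\cite[Section 2]{DHS}. Good covers of open subsets of $\R^n$ serve a similar
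purpose in \cite[Appendix C]{Car16}. We borrow this idea but none of these
results. They concern full subcategories, whereas $\Emb$ is not full in $\Et$,
and an intersection of two open disks need not be a disk.

Two observations get around this. First, a local diffeomorphism
$p\colon M\to\R^n$ gives $M$ an explicit cover by disks which is closed under
non-empty intersection, namely the lifts of boxes. For any local diffeomorphism
$f\colon V\to M$, injective or not, the ways of lifting a member of this cover
to $V$ form the cover attached to $pf$. Second, the manifolds which admit no such
$p$ can be ignored, since discarding the values of a presheaf on them changes
neither its sheafification nor its value on $\R^n$.

\subsection{Organization and Main Results}

Section \ref{sec:review} recalls the definitions. In Section \ref{sec:boxes} we
construct the covers by boxes, and in Section \ref{sec:disks} we use them to
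prove the following. Here $y$ is the Yoneda embedding and $a$ is sheafification.

\begin{thm}\label{thm:disks}
Let $F$ be an $\infty$-presheaf on $\Et$. Let $\D/F$ be the $\infty$-category
of pairs $(V,x)$, with $V$ diffeomorphic to $\R^n$ and $x\in F(V)$, whose arrows
are the embeddings compatible with the sections. Then the canonical map
\[
\colim_{(V,x)\in\D/F} y(V)\longrightarrow aF
\]
is an equivalence in $\Sh(\Et)$.
\end{thm}

For sheaves, this is also a consequence of Carchedi's equivalence of
$\infty$-topoi; our contribution is the direct proof. In Section \ref{sec:main}
we deduce the main theorem.

\begin{thm}[Carchedi {\cite[Theorem 3.5]{Car16}}]\label{thm:main}
For every $n\ge 0$ and every $F$ in $\Sh(\Et)$, the \'etale stack $\X=j_!F$ has
fundamental $\infty$-groupoid
\[
\Pi_\infty(\X)\simeq
\colim\Bigl(\Emb^{op}\longrightarrow\bigl(\Et\bigr)^{op}
\xrightarrow{\ F\ }\Gpd\Bigr),
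\]
naturally in $F$.
\end{thm}

\subsection{Higher Categorical Background}

We write $\Gpd$ for the $\infty$-category of $\infty$-groupoids and $\Psh(\C)$
for the $\Gpd$-valued presheaves on an essentially small category $\C$. All
colimits are meant in the $\infty$-categorical sense. We use three general facts
about them.

\begin{enumerate}
\item[(A)] \emph{Presheaves} \cite[5.1.2.3, 5.1.5.3, 5.1.5.6]{HTT}. Colimits in
$\Psh(\C)$ are computed objectwise, and a functor from $\C$ to a cocomplete
$\infty$-category extends uniquely to a colimit preserving functor on
$\Psh(\C)$. Each presheaf $F$ is the colimit of the representables over its
category of elements $\C/F$. Hence a natural transformation between colimit
preserving functors on $\Psh(\C)$ is an equivalence at $F$ if it is an
equivalence at every $y(C)$ with $F(C)\neq\emptyset$.

\item[(B)] \emph{Kan extensions} \cite[4.3.2.2, 4.3.2.7]{HTT}. Let
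$\mathscr A\subseteq\mathscr B$ be a full subcategory of an essentially small
category, and let $X$ be a functor from $\mathscr B$ to a cocomplete
$\infty$-category. If $\colim_{\mathscr A/b}X\to X(b)$ is an equivalence for
every $b\in\mathscr B$, then so is
$\colim_{\mathscr A}X\to\colim_{\mathscr B}X$.

\item[(C)] \emph{Classifying spaces} \cite[3.3.4.6]{HTT}. The colimit of a
diagram in $\Gpd$ is the classifying space of its category of elements. In
particular, a representable presheaf has contractible colimit.
\end{enumerate}

\section{A Review of Higher \'Etale Stacks}\label{sec:review}

\subsection{Sheaves on Manifolds}

As in \cite{Car16}, the objects of $\Mfd$ are Hausdorff, second countable smooth
manifolds, and its arrows are smooth maps. The subcategory $\Et$ consists of the
$n$-manifolds, including the empty one, and the local diffeomorphisms.

In either category, a sieve is \textbf{covering} if it contains the inclusions
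of the members of an open cover. An \textbf{$\infty$-sheaf} is a presheaf that
is local with respect to all covering sieves $R\hookrightarrow y(M)$. This is
the usual reformulation of \v{C}ech descent; see \cite[Sections 6.2.2 and
6.2.3]{HTT} and \cite[Appendix C]{Hoy}. Sheafification
$a\colon\Psh\to\Sh$ is left adjoint to the inclusion. It therefore preserves
colimits and sends covering sieves to equivalences. Representable presheaves are
sheaves.

\subsection{Prolongation and the Fundamental Infinity Groupoid}

The \textbf{prolongation} functor $j_!\colon\Sh(\Et)\to\Sh(\Mfd)$ is left adjoint
to restriction. It preserves colimits, and by the Yoneda lemma it sends $y(M)$
to the stack represented by $M$.

The \textbf{fundamental $\infty$-groupoid} $\Pi_\infty\colon\Sh(\Mfd)\to\Gpd$ is
the colimit preserving functor that extends the usual weak homotopy type of
manifolds. It goes back to Dugger \cite{Dug} and Schreiber \cite{Sch}. To
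construct it, one extends the homotopy type to presheaves by (A). The extension
factors through sheaves because a space is the homotopy colimit of the \v{C}ech
nerve of any open cover \cite[Theorem 1.1]{DI}.

These two functors are part of the statement of Theorem \ref{thm:main}. The proof
uses only that $\Pi_\infty j_!$ preserves colimits and sends $y(\R^n)$ to a
contractible $\infty$-groupoid.

\subsection{Disks}

\begin{dfn}
A \textbf{disk} is a manifold diffeomorphic to $\R^n$. Let $\D$ be the category
of disks and smooth embeddings, and $\alpha\colon\D\to\Et$ the inclusion.
\end{dfn}

All disks are isomorphic, so the inclusion of the one-object category $\Emb$
into $\D$ is an equivalence. We may thus compute the colimit in Theorem
\ref{thm:main} over $\D^{op}$.

Let $\alpha^*$ be restriction of presheaves and let $\alpha_!$ be its left
adjoint, which sends the presheaf represented by a disk $V$ to $y(V)$. For a
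presheaf $F$ on $\Et$, the category $\D/F$ is the category of elements of
$\alpha^*F$, so by (A)
\[
T(F):=a\,\alpha_!\alpha^*F\simeq\colim_{(V,x)\in\D/F}y(V)
\qquad\text{in }\Sh(\Et).
\]
The sheafified counit is a natural map $\varepsilon_F\colon T(F)\to aF$, given on
the term $(V,x)$ by $x$. This is the map in Theorem \ref{thm:disks}. The functor
$T$ preserves colimits, because $\alpha^*$, $\alpha_!$ and $a$ do.

When $F=y(M)$ we write $\D/M$ for $\D/F$. Its objects are all \emph{local
diffeomorphisms} $f\colon V\to M$ from disks, and its arrows are
\emph{embeddings} over $M$.

\section{The Homotopy Type of a Higher \'Etale Stack}

\subsection{Covers by Boxes}\label{sec:boxes}

\begin{dfn}
A \textbf{box} in $\R^n$ is a product of $n$ non-empty bounded open intervals.
Given a local diffeomorphism $p\colon M\to\R^n$, a \textbf{$p$-box} is an open
subset of $M$ which $p$ maps bijectively onto a box. Let $\Bx(p)$ be the poset
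of $p$-boxes under inclusion.
\end{dfn}

Every $p$-box is a disk, and the $p$-boxes cover $M$.

\begin{lem}\label{lem:meet}
If two $p$-boxes $Q$ and $Q'$ meet, then $Q\cap Q'$ is a $p$-box.
\end{lem}

\begin{proof}
The set $I=p(Q)\cap p(Q')$ is a box, hence connected. Let $s,s'\colon I\to M$ be
the restrictions of $(p|_Q)^{-1}$ and $(p|_{Q'})^{-1}$. The set on which they
agree is closed in $I$, because $M$ is Hausdorff. It equals $p(Q\cap Q')$, so it
is also open and non-empty. Thus $p(Q\cap Q')=I$.
\end{proof}

\begin{lem}\label{lem:descent}
For every local diffeomorphism $p\colon M\to\R^n$, the inclusions of the
$p$-boxes induce an equivalence $\colim_{Q\in\Bx(p)}y(Q)\to y(M)$ in $\Sh(\Et)$.
\end{lem}

\begin{proof}
Let $\U=\Bx(p)\cup\{\emptyset\}$, which is closed under binary intersections by
Lemma \ref{lem:meet}. The empty sieve covers the empty manifold, so
$y(\emptyset)$ is the initial sheaf. By (B), we may therefore take the colimit
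over $\U$ instead.

Compute this colimit first in presheaves. By (A) and (C), its value on a
manifold $N$ is
\[
\colim_{U\in\U}\Hom(N,U)\simeq
\coprod_{g\in\Hom(N,M)}B\{U\in\U : g(N)\subseteq U\},
\]
where $B$ denotes the classifying space. Each poset on the right is closed under
binary intersections. It is thus either empty or cofiltered, and in the second
case it is contractible. So the presheaf colimit is the subpresheaf of $y(M)$
consisting of the maps that land in a member of $\U$. This is a covering sieve,
and its sheafification is $y(M)$.
\end{proof}

\subsection{Sheaves as Colimits of Disks}\label{sec:disks}

Call an $n$-manifold \textbf{immersible} if it admits a local diffeomorphism to
$\R^n$.

\begin{prop}\label{prop:immersible}
If $M$ is immersible, then $\varepsilon_{y(M)}$ is an equivalence.
\end{prop}

\begin{proof}
Choose a local diffeomorphism $p\colon M\to\R^n$. The inclusions of the $p$-boxes
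make $\Bx(p)$ a full subcategory of $\D/M$, so we have maps
\begin{equation}\label{eq:two}
\colim_{Q\in\Bx(p)}y(Q)\longrightarrow\colim_{(V,f)\in\D/M}y(V)
\xrightarrow{\ \varepsilon_{y(M)}\ }y(M).
\end{equation}
Their composite is an equivalence by Lemma \ref{lem:descent}. It remains to show
that the first map is one, for which we check the hypothesis of (B).

Fix $(V,f)$ in $\D/M$. An object of $\Bx(p)/(V,f)$ is a $p$-box $Q$ together with
a section $s\colon Q\to V$ of $f$, and its image $s(Q)$ is a $pf$-box.
Conversely, let $W\subseteq V$ be a $pf$-box. Since $pf$ is injective on $W$, the
map $f$ is injective on $W$ and $p$ is injective on $f(W)$. So $f(W)$ is a
$p$-box, with section $(f|_W)^{-1}$. These constructions are mutually inverse,
and restriction of sections corresponds to inclusion of images. Hence
\[
\Bx(p)/(V,f)\;\cong\;\Bx(pf).
\]
The diffeomorphisms $s\colon Q\to s(Q)$ identify the cocone formed by the maps
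$y(s)\colon y(Q)\to y(V)$ with the cocone formed by the inclusions of the
$pf$-boxes. The latter is a colimit cocone by Lemma \ref{lem:descent}, applied to
$pf\colon V\to\R^n$. Thus (B) applies to the first map in \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disks}]
In $\Et$, the source of an arrow with immersible target is immersible. So each
presheaf $F$ has a subpresheaf $F^\circ$, with
\[
F^\circ(M)=
\begin{cases}
F(M)&\text{if $M$ is immersible,}\\
\emptyset&\text{otherwise.}
\end{cases}
\]
Consider the commutative square
\[
\begin{CD}
T(F^\circ) @>{\varepsilon_{F^\circ}}>> aF^\circ\\
@VVV @VVV\\
T(F) @>{\varepsilon_F}>> aF.
\end{CD}
\]
The left map is an equivalence because disks are immersible, so that
$\alpha^*F^\circ=\alpha^*F$. The top map is an equivalence by Proposition
\ref{prop:immersible} and (A), since $F^\circ$ is empty on all manifolds that are
not immersible.

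For the right map, note that $F\mapsto F^\circ$ preserves colimits, as these are
computed objectwise. By (A) it suffices to treat $F=y(M)$. In that case
$F^\circ$ is a sieve on $M$ that contains the domain of every chart. It is
therefore covering, and $aF^\circ\to aF$ is an equivalence.

Three sides of the square are equivalences, and hence so is $\varepsilon_F$.
\end{proof}

\subsection{The Main Theorem}\label{sec:main}

The last step is formal, and is the same as in \cite{Car16}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The functors $\Pi_\infty j_!\,a\,\alpha_!$ and $\colim_{\D^{op}}$, from
$\Psh(\D)$ to $\Gpd$, both preserve colimits. Both send representables to
contractible objects, the first because disks are contractible and the second by
(C). So both restrict to the terminal functor on $\D$, and by (A) they are
equivalent. For a sheaf $F$, Theorem \ref{thm:disks} now gives natural
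equivalences
\[
\Pi_\infty(j_!F)\simeq\Pi_\infty j_!\,a\,\alpha_!(\alpha^*F)
\simeq\colim_{\D^{op}}\alpha^*F
\simeq\colim_{\Emb^{op}}F(\R^n).\qedhere
\]
\end{proof}

\begin{rmk}
The same computation gives
$\Pi_\infty(j_!aF)\simeq\colim_{\Emb^{op}}F(\R^n)$ for any presheaf $F$.
Moreover, no step depends on smoothness, since a box is analytically
diffeomorphic to $\R^n$. The proofs apply unchanged to topological, $C^r$ and real
analytic manifolds, with the corresponding monoid of open embeddings.
\end{rmk}

\subsection{Classifying Spaces}

Combining Theorem \ref{thm:main} with (C) gives the form of the result that is
used in applications.

\begin{cor}
Let $F$ be a sheaf of sets on $\Et$. Then $\Pi_\infty(j_!F)$ is the classifying
space of the category with set of objects $F(\R^n)$, in which an arrow $x\to x'$
is an embedding $\varphi\colon\R^n\to\R^n$ with $\varphi^*x'=x$.
\end{cor}

For the terminal sheaf, this category is $\Emb$. Its prolongation is the stack
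presented by $\Gamma^n$ \cite[Theorems 6.1.3 and 6.1.6]{Car20}, whose homotopy
type is $B\Gamma^n$ \cite[Section 3.2]{Car16}. With these two identifications,
which played no part in the proof of Theorem \ref{thm:main}, one recovers Segal's
weak equivalence $B\Emb\simeq B\Gamma^n$ \cite[Proposition 1.3]{Segal}. The
applications to symplectic forms, Riemannian metrics and almost free actions
follow from Theorem \ref{thm:main} as in \cite{Car16}.

\end{document}
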